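\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Defs}[Thm]{Definitions}
\newtheorem{Notation}[Thm]{Notation}
\newtheorem{Remark}[Thm]{Remark}
\numberwithin{equation}{section}

\def\A{{\rm A}} \def\D{{\rm D}} \def\E{{\rm E}}
\def\B{{\rm B}} \def\Br{{\rm Br}} \def\TL{{\rm TL}}
\def\He{{\mathcal H}} \def\cO{{\mathcal O}} \def\cS{{\mathcal S}}
\def\Z{{\mathbb Z}} \def\Q{{\mathbb Q}} \def\R{{\mathbb R}} \def\C{{\mathbb C}}
\def\a{\alpha} \def\b{\beta} \def\c{\gamma} \def\eps{\varepsilon}
\def\he{\hat e} \def\op{{\rm op}} \def\Sym{{\rm Sym}}

\title[BMW algebras of types $\A$, $\D$, $\E$]{A Uniform Treatment of the
Birman--Murakami--Wenzl Algebras of Types $\A$, $\D$, $\E$}
\author{Claude}
\date{Autonomous unpublished manuscript}

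\begin{document}

\begin{abstract}
A short proof is given of the theorem of Cohen and Wales that the
Birman--Murakami--Wenzl algebra (BMW algebra) of a simply laced spherical type
is free of the rank of the corresponding Brauer algebra, generically
semisimple, and cellular over suitable rings. All types are handled together,
with no rewrite system and no machine computation. A spanning set is found by
sorting sequences of orthogonal roots, and it is shown to be independent by
means of monodromy. Cellularity requires a root of $x^2+mx-1$ in the
coefficient ring; this condition, left implicit before, is shown to be
necessary.
\end{abstract}

\maketitle

{\sc keywords:} BMW algebra, Brauer algebra, cellular algebra, Coxeter group,
flat connection, root system, semisimple algebra

\medskip
{\sc AMS Mathematics Subject Classification:} 16K20, 20C08, 20F36, 20F55

\section{Introduction}\label{sec:intro}
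Cohen, Gijsbers, and Wales \cite{CGW} attached a BMW algebra to every simply
laced Coxeter diagram, in such a way that type $\A_n$ gives the algebras of
\cite{BirWen,Mur}. For type $\A_n$, freeness is due to Morton and Wassermann
\cite{MorWas} and cellularity to Xi \cite{Xi}. Type $\D_n$ is the subject of
\cite{CGWD}, and Cohen and Wales \cite{CW} completed the list with $\E_6$,
$\E_7$, $\E_8$. They rewrite words to a normal form, guided by a partial order
on sets of orthogonal roots. Their induction starts from the results for $\A_n$
and $\D_n$ and from Fan's work on Temperley--Lieb algebras \cite{Fan}, and a
computer search shows that their reduction steps cover all cases. Here we prove
the theorem for all types at once and use none of these ingredients.

Our coefficients lie in the integral domain
$$R=\Z[\delta^{\pm1},l^{\pm1},m]/\bigl(m(1-\delta)-(l-l^{-1})\bigr),$$
whose field of fractions is $\Q(l,\delta)=\Q(l,m)$. The BMW algebra $\B(M)$ is
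the $R$-algebra with a pair of generators $g_i,e_i$ for each node $i$ of $M$
and with the relations of Table \ref{tab:rel}. Adjacency in $M$ is written
$\sim$. Putting $l=1$, $m=0$ and writing $r_i$ for $g_i$, one obtains the
Brauer algebra $\Br(M)$ of \cite{CFW}, an algebra over $\Z[\delta^{\pm1}]$.

\begin{table}[ht]
\begin{tabular}{|ll|ll|}
\hline
\multicolumn{4}{|c|}{for all $i$}\\ \hline
(RSrr)&$g_i^2=1-m(g_i-l^{-1}e_i)$&(HSee)&$e_i^2=\delta e_i$\\
(RSer)&$e_ig_i=l^{-1}e_i$&(RSre)&$g_ie_i=l^{-1}e_i$\\ \hline
\multicolumn{4}{|c|}{for $i\not\sim j$}\\ \hline
(HCrr)&$g_ig_j=g_jg_i$&(HCer)&$e_ig_j=g_je_i$\\
(HCee)&$e_ie_j=e_je_i$&&\\ \hline
\multicolumn{4}{|c|}{for $i\sim j$}\\ \hline
(HNrrr)&$g_ig_jg_i=g_jg_ig_j$&(RNere)&$e_ig_je_i=le_i$\\
(HNree)&$g_je_ie_j=g_ie_j+m(e_j-e_ie_j)$&(RNrre)&$g_jg_ie_j=e_ie_j$\\
(HNeer)&$e_je_ig_j=e_jg_i+m(e_j-e_je_i)$&(RNerr)&$e_ig_jg_i=e_ie_j$\\
(HNeee)&$e_ie_je_i=e_i$&&\\ \hline
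(HNrer)&\multicolumn{3}{l|}{$g_je_ig_j=g_ie_jg_i+m(e_jg_i-e_ig_j+g_ie_j-g_je_i)
+m^2(e_j-e_i)$}\\ \hline
\end{tabular}
\smallskip
\caption{The defining relations of $\B(M)$, labelled as in \cite{CW}}
\label{tab:rel}
\end{table}

The \emph{bad primes} for $M$ are $2$ if $M$ has a component of type $\D$ or
$\E$, $3$ if it has one of type $\E$, and $5$ if it has one of type $\E_8$.

\begin{Thm}\label{th:main}
For every simply laced spherical Coxeter diagram $M$ the following hold.
\begin{enumerate}[(i)]
\item $\B(M)$ is a free $R$-module, and its rank equals that of $\Br(M)$.
\item $\B(M)\otimes_R\Q(l,\delta)$ is semisimple.
\item Let $S$ be an integral domain over $R$ in which the bad primes are
invertible and $x^2+mx-1$ has a root. Then $\B(M)\otimes_RS$ is cellular.
\end{enumerate}
\end{Thm}

This is \cite[Theorem 1.1]{CW}, except that the root in (iii) is not mentioned
there. That root is the parameter in Geck's theorem on Hecke algebras
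\cite{Geck}, on which both \cite{CW} and we rely. It cannot be dispensed with.

\begin{Prop}\label{prop:root}
Let $M$ be as above and nonempty, and let $S$ be an integral domain containing
$R$. If $\B(M)\otimes_RS$ is cellular, then $x^2+mx-1$ has a root in $S$. In
particular, $\B(M)\otimes_R\Q(l,\delta)$ is not cellular.
\end{Prop}

Thus, among the domains containing $R$ and the inverses of the bad primes,
(iii) covers all those for which its conclusion is true.

We quote two substantial results, both also used in \cite{CW}: Geck's theorem,
and the theorem of \cite{CFW} on Brauer algebras recalled as Theorem
\ref{th:CFW}. Otherwise we need only standard facts on root systems, flat
connections, and cellular algebras, and the observation in \cite{CGW} that
Table \ref{tab:rel} is redundant over $\Q(l,\delta)$.

Several of our tools have precursors. The homomorphism $\zeta_i$ of Section
\ref{sec:cent} is constructed for an end node of $\E_n$, by explicit rewriting,
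in \cite[Section 4]{CW}, where an identity like (\ref{eq:D4}) also occurs. The
layout of our cell datum is that of \cite{CGWD,CW}. The layer of $\B(M)$
belonging to single roots was analyzed in \cite{CGW}. Moving a simple root
along the diagram is the method of Brink and Howlett \cite{Brink,BH}; see also
\cite{All}. The choice of signs in Proposition \ref{prop:onto} imitates the
descending tangles of \cite{MorWas}, and the resulting braids are the Mikado
braids of Dehornoy and Dyer; see \cite{DG}. The connection of Section
\ref{sec:mon}, and the fact that its monodromy satisfies the BMW relations, are
due to Marin for type $\A$ and to Chen in general; see \cite[Sections 3 and
5]{Chen}. We include a direct proof. Our main contribution is the sorting
argument of Section \ref{sec:red}, which reduces the spanning problem to a
statement about two roots.

Section \ref{sec:details} fixes notation and states the two technical theorems.
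The first of them, which yields a spanning set, is proved in Sections
\ref{sec:cent}--\ref{sec:red}. The second, which yields independence, is proved
in Section \ref{sec:mon}. Theorem \ref{th:main} and Proposition \ref{prop:root}
are deduced in Section \ref{sec:concl}.

\section{Precise statements}\label{sec:details}
Write $\B=\B(M)$. Let $\Phi$ be the root system of type $M$, with roots of
square norm $2$, positive roots $\Phi^+$, simple roots $\a_i$, Weyl group $W$,
and reflections $r_\b$, where $r_i=r_{\a_i}$. We use Steinberg's theorem that
the pointwise stabilizer in $W$ of a set of vectors is generated by the
reflections it contains.

\begin{Notation}
Put $\he_i=\delta^{-1}e_i$, an idempotent. Let $\TL$ be the subalgebra of $\B$
generated by $1$ and the $e_i$, and let $\op$ be the anti-involution of $\B$
fixing the generators. Each $g_i$ is invertible, and
\begin{equation}\label{eq:skein}
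g_i-g_i^{-1}=m(e_i-1).
\end{equation}
For $w\in W$, let $g_w$ be the product of the $g_i$ along a reduced expression
of $w$. Then $g_w^\op=g_{w^{-1}}$ and
\begin{equation}\label{eq:sign}
g_{r_iw}=g_i^{\pm1}g_w,\qquad g_{wr_i}=g_wg_i^{\pm1},
\end{equation}
where the signs are those of the roots $w^{-1}\a_i$ and $w\a_i$, respectively.
The quotient of $\B$ by the ideal generated by the $e_i$ is the Hecke algebra
$\He(M)$. The images $T_w$ of the $g_w$ form a basis of it, and
$T_w^\op=T_{w^{-1}}$.
\end{Notation}

\begin{Defs}
An \emph{orthogonal set} is a set of mutually orthogonal positive roots. The
group $W$ acts on these sets if roots are taken up to sign, and by an
\emph{orbit} we mean an orbit of this action. An orthogonal set $X$, or its
orbit, is \emph{admissible} if the following holds: whenever
$\b_1,\b_2,\b_3\in\pm X$ are mutually orthogonal and a root $\a$ has inner
product $-1$ with each of them, the root $2\a+\b_1+\b_2+\b_3$ lies in $\pm X$.

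For a set or sequence $X$ of mutually orthogonal roots, $X^\perp$ is the system
of roots orthogonal to $X$, with positive roots $X^\perp\cap\Phi^+$. We write
$W(X^\perp)$ for its Weyl group and $\B(X^\perp)$ for the BMW algebra of its
diagram; this is $R$ if $X^\perp$ is empty. Whatever we prove for $\Phi$
applies to $X^\perp$ as well. Objects formed in $X^\perp$ are marked by a
prime. Thus $\B(X^\perp)$ has generators $g'_\c,e'_\c$ for the simple roots
$\c$ of $X^\perp$, elements $g'_y$ for $y\in W(X^\perp)$, and a subalgebra
$\TL'$.

An element $w\in W$ is \emph{flat on} $X$ if it maps the positive roots of
$X^\perp$ to positive roots. It then induces an isomorphism of diagrams, and so
an isomorphism $w_*:\B(X^\perp)\to\B((wX)^\perp)$. Any $w$ can be made flat on
$X$, without changing its effect on $X$, by left multiplication by an element
of $W((wX)^\perp)$.
\end{Defs}

For an orthogonal set $X$, let $U_X$ be the group of elements of $W$ that
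permute the roots of $X$ and are flat on $X$. It acts on the diagram of
$X^\perp$. In the stabilizer $N_W(X)$ of $\pm X$, it is a complement to the
normal subgroup $C_W(X)$ generated by the reflections with roots in
$X\cup X^\perp$.

The following is Theorem 1.1 of \cite{CFW}, together with the lemma and the
table following it. The diagram $M_\cO$ is denoted $C_{\mathcal B}$ there.

\begin{Thm}[Cohen, Frenk, Wales]\label{th:CFW}
For connected $M$, the orbits $\cO$ of nonempty admissible sets are those of
Table \ref{tab:orb}. Put $M_\cO=M$ for $\cO=\{\emptyset\}$. Then $\Br(M)$ is
free over $\Z[\delta^{\pm1}]$ of rank
$$N=\sum_{\cO\ \mathrm{admissible}}|\cO|^2\,|W(M_\cO)|,$$
and $\Br(M)\otimes\Q(\delta)$ is semisimple.
\end{Thm}

\begin{table}[ht]
\begin{tabular}{|c|cccc|}
\hline
$M$&$|X|$&$X^\perp$&$M_\cO$&$N_W(X)/C_W(X)$\\ \hline
$\A_n$&$t$&$\A_{n-2t}$&$\A_{n-2t}$&\\ \hline
$\D_n$&$t$&$\A_1^t\D_{n-2t}$&$\A_1\D_{n-2t}$&\\
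$\D_n$&$2t$&$\D_{n-2t}$&$\A_{n-2t-1}$&\\ \hline
$\E_6$, $\E_7$, $\E_8$&$1$&$\A_5$, $\D_6$, $\E_7$&$\A_5$, $\D_6$, $\E_7$&\\
$\E_6$, $\E_7$, $\E_8$&$2$&$\A_3$, $\A_1\D_4$, $\D_6$&$\A_2$, $\A_1\A_3$, $\A_5$&\\
$\E_7$&$3$&$\D_4$&$\A_2$&$\Sym_3$\\
$\E_7$&$4$&$\A_1^3$&$\A_1$&$\Sym_4$\\
$\E_8$&$4$&$\D_4$&$\A_2$&$\Sym_4$\\
$\E_6$, $\E_7$, $\E_8$&$4$, $7$, $8$&$\emptyset$&$\emptyset$&\\ \hline
\end{tabular}
\smallskip
\caption{Orbits $\cO$ of nonempty admissible sets $X$. For $n=2t$, the first
line for $\D_n$ stands for two orbits, interchanged by a diagram automorphism.
The types $\A_{-1},\A_0,\D_0,\D_1$ are empty. The last column is filled in only
where we use it.}
\label{tab:orb}
\end{table}

For disconnected $M$, the algebra $\Br(M)$ is the tensor product of the Brauer
algebras of the components. So the rank formula and the semisimplicity persist,
with $M_\cO$ formed componentwise.

We can now state our two technical results.

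\begin{Thm}\label{th:span}
One can attach to each orbit $\cO$, admissible or not, an idempotent
$\eps_\cO=\eps_\cO^\op$ of $\B$, with $\eps_{\{\emptyset\}}=1$, such that the
following holds. Let $J_k$ be the ideal generated by the $\eps_\cO$ for the
orbits of sets of size at least $k$. Let $\cO$ be an orbit of sets of size $k$
and put $\eps=\eps_\cO$.
\begin{enumerate}[(i)]
\item If $\cO$ is not admissible, then $\eps\in J_{k+1}$.
\item If $\cO$ is admissible, there is an $R$-linear map
$\sigma_\cO:\He(M_\cO)\to\eps\B\eps$ that commutes with $\op$ and induces a
surjective algebra homomorphism onto $(\eps\B\eps+J_{k+1})/J_{k+1}$.
\item There are elements $a_X\in\B\eps$ $(X\in\cO)$ with
$\B\eps\B=\sum_{X\in\cO}a_X\B$.
\end{enumerate}
\end{Thm}

\begin{Thm}\label{th:mon}
Let $A$ be the complex algebra obtained from $\Br(M)$ by specializing $\delta$
to a transcendental number $\tau$. There are an embedding of rings
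$R\to\C[[\hbar]]$ and a surjective homomorphism of $\C[[\hbar]]$-algebras
$\B\otimes_R\C[[\hbar]]\to A[[\hbar]]$.
\end{Thm}

\section{Centralizers of idempotents}\label{sec:cent}
This section shows that $\he_i\B\he_i$ is a homomorphic image of
$\B(\a_i^\perp)$. The first lemma lets us carry out all computations with
simple roots.

\begin{Lm}\label{lm:simple}
Let $\Sigma$ be a base of a subsystem of $\Phi$ of type $\A_1$, $\A_1^2$,
$\A_1^3$, $\A_2$, $\A_1\A_2$, or $\D_4$. Then some $w\in W$ maps $\Sigma$ to a
set of simple roots. If $\Sigma=X\cup\Gamma$, where $X$ is an orthogonal set
and $\Gamma$ consists of simple roots of $X^\perp$, then $w$ can be chosen flat
on $X$.
\end{Lm}

\begin{proof}
None of these systems lies properly in a simply laced root system of the same
rank, so $\Sigma$ is a base of $\Phi\cap\R\Sigma$. Take a vector $v\perp\Sigma$
that is orthogonal to no root outside $\R\Sigma$. The roots $\b$ with
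$(v,\b)>0$, together with the roots that are nonnegative combinations of
$\Sigma$, form a positive system in which the members of $\Sigma$ are simple.
Let $w$ map this system to $\Phi^+$. In the second case, $X$ and the simple
roots of $X^\perp$ are linearly independent, so we may also require $(v,\c)>0$
for each simple root $\c\notin\Gamma$ of $X^\perp$. Our positive system then
contains the positive roots of $X^\perp$.
\end{proof}

\begin{Lm}\label{lm:ribbon}
Let $x,y\in W$ satisfy $x\a_j=\a_i$ and $y\a_k=\a_j$.
\begin{enumerate}[(i)]
\item $g_xe_j=e_ig_x$.
\item If $y$ is flat on $\a_k$, then $g_ye_k\in\TL$.
\item If $y$ is flat on $\a_k$ or $x$ is flat on $\a_j$, then
$g_{xy}e_k=g_xg_ye_k$.
\end{enumerate}
\end{Lm}

\begin{proof}
Let $a\sim j$. The element $s=r_ar_j$, which we call a \emph{slide}, maps
$\a_a$ to $\a_j$. The only positive roots it makes negative are $\a_j$ and
$\a_a+\a_j$, so it is flat on $\a_a$. For $\kappa=\pm1$ we have
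\begin{equation}\label{eq:slide}
g_a^\kappa g_j^\kappa e_a=e_je_a=e_jg_a^\kappa g_j^\kappa .
\end{equation}
For $\kappa=1$ this is (RNrre) and (RNerr). For $\kappa=-1$ it follows from
$g_jg_a\cdot e_je_a=e_ae_je_a=e_a$ and $e_je_a\cdot g_jg_a=e_je_ae_j=e_j$. The
roots $x\a_a$ and $xr_a\a_j=x\a_a+\a_i$ differ by a simple root, so they have
the same sign $\kappa$. By (\ref{eq:sign}) and (\ref{eq:slide}),
\begin{equation}\label{eq:xs}
g_{xs}=g_xg_a^\kappa g_j^\kappa\qquad\text{and}\qquad g_{xs}e_a=g_xe_je_a.
\end{equation}

We prove (i) by induction on the length of $x$. If $x\ne1$, choose a node $a$
with $x\a_a$ negative; then $a\ne j$. If $a\not\sim j$, then $g_x=g_{xr_a}g_a$,
and induction applies to $xr_a$. If $a\sim j$, then $xs$ is shorter than $x$
and maps $\a_a$ to $\a_i$, so
$g_xe_j=g_{xs}g_jg_ae_j=g_{xs}e_ag_jg_a=e_ig_x$.

If $x$ is flat on $\a_j$, the case $a\not\sim j$ cannot occur, and $xs$ is flat
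on $\a_a$. So flat elements are products of slides. In particular, if $y$ is
flat on $\a_k$, it is the product of the slides along a walk
$j\sim a_1\sim\cdots\sim a_t=k$. Repeated use of (\ref{eq:xs}) then gives
$g_{xy}e_k=g_xe_je_{a_1}\cdots e_{a_t}$, and likewise
$g_ye_k=e_je_{a_1}\cdots e_{a_t}$. This proves (ii) and the first case of
(iii). If $x$ is flat on $\a_j$, the first case gives
$g_{y^{-1}x^{-1}}e_i=g_{y^{-1}}g_{x^{-1}}e_i$; now apply $\op$ and (i).
\end{proof}

\begin{Notation}
Let $i,j$ be nodes in the same component of $M$. Slides provide an element
$u_{ij}\in W$ that maps $\a_j$ to $\a_i$ and is flat on $\a_j$. The stabilizer
of $\a_i$ is $W(\a_i^\perp)$, so $u_{ij}$ is unique, and every $x$ with
$x\a_j=\a_i$ has the form $yu_{ij}$ with $y\in W(\a_i^\perp)$. Put
$t_{ij}=g_{u_{ij}}\he_j=\he_ig_{u_{ij}}$. By Lemma \ref{lm:ribbon},
$$t_{ii}=\he_i,\qquad t_{ij}t_{jk}=t_{ik},\qquad t_{ij}^\op=t_{ji},$$
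and, by its proof, $\delta t_{ij}$ is the product $e_i\cdots e_j$ along the
path from $i$ to $j$.
\end{Notation}

\begin{Prop}\label{prop:zeta}
For each node $i$ there is an algebra homomorphism
$\zeta_i:\B(\a_i^\perp)\to\he_i\B\he_i$ with $\zeta_i(1)=\he_i$ that commutes
with $\op$, maps $\TL'$ into $\TL$, and has the following properties.
\begin{enumerate}[(i)]
\item If $\a_k\perp\a_i$, then $\zeta_i(g'_{\a_k})=g_k\he_i$ and
$\zeta_i(e'_{\a_k})=e_k\he_i$.
\item $\zeta_i\bigl((u_{ij})_*h\bigr)=t_{ij}\zeta_j(h)t_{ji}$ for
$h\in\B(\a_j^\perp)$.
\item $g_{yu_{ij}}\he_j=\zeta_i(g'_y)t_{ij}$ for $y\in W(\a_i^\perp)$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $\c$ be a simple root of $\a_i^\perp$. By Lemma \ref{lm:simple},
$\c=u_{ij}\a_k$ for some nodes $j,k$ with $\a_j\perp\a_k$. Set
\begin{equation}\label{eq:zeta}
\zeta_i(g'_\c)=t_{ij}g_kt_{ji},\qquad \zeta_i(e'_\c)=t_{ij}e_kt_{ji}.
\end{equation}
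If also $\c=u_{ij'}\a_{k'}$, then $u_{jj'}\a_{k'}=\a_k$, so
$t_{jj'}e_{k'}=e_kt_{jj'}$ by Lemma \ref{lm:ribbon}(i). Hence the second
expression depends only on $\c$. Next let $y\in W(\a_i^\perp)$ with $y\c$
positive. As $r_\c=u_{ij}r_ku_{ji}$, Lemma \ref{lm:ribbon}(iii) and
(\ref{eq:sign}) give
\begin{equation}\label{eq:yr}
g_{yr_\c}\he_i=g_{yu_{ij}r_k}t_{ji}=g_{yu_{ij}}g_kt_{ji}=g_y\,t_{ij}g_kt_{ji}.
\end{equation}
The case $y=1$ shows that the first expression depends only on $\c$ as well.

A defining relation of $\B(\a_i^\perp)$ involves at most two simple roots of
$\a_i^\perp$. By Lemma \ref{lm:simple} they can be written as $u_{ij}\a_k$ and
$u_{ij}\a_{k'}$ with the same $j$. The map $h\mapsto t_{ij}ht_{ji}$ is a
homomorphism on the centralizer of $\he_j$, and it turns the relation of $\B$
for $k,k'$ into the one required. So $\zeta_i$ exists.

By (\ref{eq:yr}) and induction on the length of $y$ in $W(\a_i^\perp)$, we have
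$\zeta_i(g'_y)=g_y\he_i$. With Lemma \ref{lm:ribbon}(iii) this gives (iii). The
other assertions are immediate from (\ref{eq:zeta}).
\end{proof}

\begin{Prop}\label{prop:onto}
The image of $\zeta_i$ is $\he_i\B\he_i$, and $\zeta_i(\TL')=\he_i\TL\,\he_i$.
\end{Prop}

\begin{proof}
Generators from different components commute. So, by Proposition
\ref{prop:zeta}(i), we need only consider words in generators from the
component of $i$. For nodes $j,k$ of that component, put
$Z_{jk}=\zeta_j(\B(\a_j^\perp))t_{jk}$ and $Z^0_{jk}=\zeta_j(\TL')t_{jk}$. By
Proposition \ref{prop:zeta}(ii), $Z_{jk}Z_{kn}\subseteq Z_{jn}$ and
$Z^0_{jk}Z^0_{kn}\subseteq Z^0_{jn}$. If $x=yu_{jk}$ maps $\a_k$ to $\a_j$,
then Proposition \ref{prop:zeta}(iii) gives
\begin{equation}\label{eq:inZ}
g_x\he_k=\zeta_j(g'_y)t_{jk}\in Z_{jk},\qquad
\he_kg_x^{-1}=t_{kj}\zeta_j\bigl((g'_y)^{-1}\bigr)\in Z_{kj}.
\end{equation}

First we show that $e_je_k\in Z^0_{jk}$. This is clear if $j=k$ or $j\sim k$.
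Otherwise let $j,a_1,\ldots,a_t=k$ be the path from $j$ to $k$. Then
$z=e_{a_t}\cdots e_{a_2}\he_j$ lies in $\zeta_j(\TL')$, and by (HNeee)
$$\delta zt_{jk}=e_j\,e_{a_t}\cdots e_{a_2}e_{a_1}e_{a_2}\cdots e_{a_t}=e_je_k.$$
In view of (HSee), it follows that every word in the $e$'s beginning with $e_j$
and ending with $e_k$ lies in $Z^0_{jk}$. This proves the second assertion.

For the first, we show that $e_jfe_k\in Z_{jk}$ for each word $f$ in the
letters $g_a^{\pm1}$ and $e_a$, by induction on the number of letters
$g_a^{\pm1}$. Cutting $f$ at its letters $e_a$, we may assume that
$f=g_{a_1}^{\pm1}\cdots g_{a_t}^{\pm1}$. By (\ref{eq:skein}) and induction, it
suffices to treat a single choice of the signs.

Put $w=r_{a_1}\cdots r_{a_t}$. For a suitable sign, $\{\a_j,\pm w\a_k\}$ is a
base of type $\A_1$, $\A_1^2$, or $\A_2$. So Lemma \ref{lm:simple} gives
$v\in W$ and nodes $j',k'$ with $v\a_{j'}=\a_j$ and $v\a_{k'}=\pm w\a_k$. Let
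$x$ be whichever of $w^{-1}v$ and $w^{-1}vr_{k'}$ maps $\a_{k'}$ to $\a_k$. By
(\ref{eq:sign}), we can choose the signs in $f$ so that $fg_x=g_{wx}$. Moreover
$g_{wx}e_{k'}=l^pg_ve_{k'}$ for some $p\in\{0,\pm1\}$. By Lemma
\ref{lm:ribbon}(i),
$$e_jfe_k=e_jg_{wx}e_{k'}g_x^{-1}=l^p\,g_v\,e_{j'}e_{k'}\,g_x^{-1}.$$
This lies in $Z_{jk}$ by (\ref{eq:inZ}) and because
$e_{j'}e_{k'}\in Z_{j'k'}$.
\end{proof}

\section{Properties of $\zeta_c$}\label{sec:zeta}
We now iterate the maps $\zeta_i$. This produces the idempotents $\eps_\cO$ and
parts (i) and (ii) of Theorem \ref{th:span}.

\begin{Defs}
A \emph{sequence} is an ordering of an orthogonal set. A sequence
$c=(\c_1,\ldots,\c_k)$ is \emph{simple} if each $\c_s$ is a simple root of
$\{\c_1,\ldots,\c_{s-1}\}^\perp$. In that case let $\zeta_{\c_s}$ be the map of
Proposition \ref{prop:zeta} for this system and this root, and put
$$\zeta_c=\zeta_{\c_1}\circ\cdots\circ\zeta_{\c_k}:\B(c^\perp)\to\B,
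\qquad\eps_c=\zeta_c(1).$$
For homomorphisms $\varphi,\psi$ of an algebra into $\B$, not necessarily
unital, we write $\varphi\approx\psi$ if there is $a\in\TL$ with
$\varphi(h)=a\psi(h)a^\op$ and $\psi(h)=a^\op\varphi(h)a$ for all $h$.
\end{Defs}

The relation $\approx$ is an equivalence relation. By Proposition
\ref{prop:zeta}, $\varphi\approx\psi$ in $\B(\a_i^\perp)$ implies
$\zeta_i\varphi\approx\zeta_i\psi$ in $\B$. The map $\zeta_c$ commutes with
$\op$, and Proposition \ref{prop:onto} gives, by induction on $k$,
\begin{equation}\label{eq:corner}
\zeta_c(\B(c^\perp))=\eps_c\B\eps_c,\qquad\zeta_c(\TL')=\eps_c\TL\,\eps_c .
\end{equation}
Every sequence $b$ is mapped to a simple one by an element of $W$ that is flat
on $b$: treat the terms one by one, each time using the Weyl group of the roots
orthogonal to the terms already treated.

\begin{Lm}\label{lm:order}
Let $c$ and $d$ be simple sequences. Suppose that $x\in W$ is flat on $d$ and
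that $xd$ is a reordering of $c$. Then $\zeta_cx_*\approx\zeta_d$.
\end{Lm}

\begin{proof}
Suppose first that $xd=c$. By induction on the length of $c$ we prove the
assertion together with
\begin{equation}\label{eq:conj}
\zeta_c(x_*h)=g_x\zeta_d(h)g_x^{-1}.
\end{equation}
If $c$ is empty, then $x=1$. Otherwise write $c=(\a_i,c')$, $d=(\a_j,d')$, and
$x=yu$ with $u=u_{ij}$ and $y\in W(\a_i^\perp)$. Then $ud'$ is a simple
sequence in $\a_i^\perp$, and $y$ is flat on it and maps it to $c'$. By
induction and Proposition \ref{prop:zeta}(ii),
$$\zeta_cx_*=\zeta_i\zeta'_{c'}y_*u_*\approx\zeta_i\zeta'_{ud'}u_*
=\zeta_iu_*\zeta'_{d'}\approx\zeta_j\zeta'_{d'}=\zeta_d .$$
By Proposition \ref{prop:zeta}(ii) and (iii), we have
$g_x\zeta_j(z)g_x^{-1}=\zeta_i\bigl(g'_y(u_*z)(g'_y)^{-1}\bigr)$ for all $z$.
Taking $z=\zeta'_{d'}(h)$ and using induction, we obtain (\ref{eq:conj}).

Next we show that $\zeta_{(\a_i,\a_j)}=\zeta_{(\a_j,\a_i)}$ if
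$\a_i\perp\a_j$. Both maps send $1$ to $\he_i\he_j$. Let $\c$ be a simple root
of $\{\a_i,\a_j\}^\perp$. By Lemma \ref{lm:simple}, some $v\in W$ maps simple
roots $\a_{i'},\a_{j'},\a_k$ to $\a_i,\a_j,\c$ and is flat on
$\{\a_{i'},\a_{j'}\}$. By (\ref{eq:conj}) and Proposition \ref{prop:zeta}(i),
both maps send $e'_\c$ to $g_ve_k\he_{i'}\he_{j'}g_v^{-1}$ and $g'_\c$ to
$g_vg_k\he_{i'}\he_{j'}g_v^{-1}$.

Finally, for any sequence $b$, choose $w$ flat on $b$ with $wb$ simple. By the
first paragraph, the $\approx$-class $[b]$ of $\zeta_{wb}w_*$ does not depend
on $w$. Given two consecutive terms of $b$, Lemma \ref{lm:simple} lets us
choose $w$ so that both their images are simple in the system orthogonal to the
images of the preceding terms. By the second paragraph, applied in that system,
interchanging the two terms does not change $[b]$. So $[b]$ is independent of
the order of $b$. In particular $[x^{-1}c]=[d]$, which is the assertion.
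\end{proof}

Two idempotents are \emph{equivalent} if they can be written as $aa'$ and
$a'a$. This is an equivalence relation, preserved by homomorphisms, and
equivalent idempotents generate the same ideal. For each orbit $\cO$ we fix a
simple sequence $c$ whose terms form a member of $\cO$, and we define
$$\eps_\cO=\eps_c .$$
Lemma \ref{lm:order} applies to any two such sequences $c,d$, because signs can
be corrected by reflections in their terms. With $a$ as in the definition of
$\approx$, the elements $\eps_ca\eps_d$ and $\eps_da^\op\eps_c$ show that
$\eps_c$ and $\eps_d$ are equivalent. In particular, $\eps_d\in J_k$ for every
simple sequence $d$ of length $k$.

\begin{proof}[Proof of Theorem \ref{th:span}(i)]
Suppose that $\cO$ is not admissible. By Lemma \ref{lm:simple} there are
$X\in\cO$ and a subdiagram $\D_4$ of $M$, say with center $0$ and end nodes
$1,2,3$, such that $X$ contains $\a_1,\a_2,\a_3$ but not
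$\theta=2\a_0+\a_1+\a_2+\a_3$. Put $d=(\a_1,\a_2,\a_3)$.

The element $u_{12}=r_0r_1r_2r_0$ maps $\a_3$ to $\theta$. So $\theta$ is
simple in $\a_1^\perp$, and $\zeta_1(e'_\theta)=t_{12}e_3t_{21}$ by
(\ref{eq:zeta}). From $t_{12}=\delta^{-1}e_1e_0e_2$ and (HNeee) we find
$\he_2t_{12}=\he_1\he_2=\he_1t_{21}$. Therefore
\begin{equation}\label{eq:D4}
\zeta_d(\he'_\theta)=\he_3\he_2\,t_{12}\he_3t_{21}=\he_1\he_2\he_3=\zeta_d(1).
\end{equation}
Each root of $d^\perp$ has even inner product with $\theta$, so $\{\pm\theta\}$
is a component of $d^\perp$. Using the Weyl group of the other components of
$d^\perp$, we may assume that $X$ is the set of terms of a simple sequence
$(d,c')$. Then $(d,c',\theta)$ is simple too. By Proposition
\ref{prop:zeta}(i) and (\ref{eq:D4}),
$$\eps_{(d,c')}=\zeta_d(\eps'_{c'})=\zeta_d(\he'_\theta\eps'_{c'})
=\eps_{(d,c',\theta)}\in J_{k+1}.$$
Hence $\eps_\cO\in J_{k+1}$.
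\end{proof}

The next lemma is the only place where the types are treated separately.

\begin{Lm}\label{lm:fold}
Let $X$ belong to an admissible orbit $\cO$. Then the diagram of $X^\perp$ has
a subdiagram $K$ of type $M_\cO$ that meets every $U_X$-orbit of nodes.
\end{Lm}

\begin{proof}
We may assume that $M$ is connected, and we may choose $X$ in $\cO$ freely. If
$X^\perp$ has type $M_\cO$, take the whole diagram. Three cases of Table
\ref{tab:orb} remain.

Let $M=\D_n$, with roots $\pm v_i\pm v_j$. For the first line we may, up to a
diagram automorphism and signs, take $X=\{v_{2s-1}-v_{2s}\mid s\le t\}$.
Permutations of these pairs of coordinates lie in $N_W(X)$ and are transitive
on the $t$ components $\{\pm(v_{2s-1}+v_{2s})\}$ of $X^\perp$. So we may omit
all but one of these components. For the second line, take
$X=\{v_{2s-1}\pm v_{2s}\mid s\le t\}$, where we may assume $n-2t\ge2$. The sign
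change of $v_1$ and $v_n$ lies in $N_W(X)$, and the corresponding element of
$U_X$ interchanges the two nodes of the fork of $\D_{n-2t}$. Omitting one of
them leaves $\A_{n-2t-1}$.

Let $M=\E_n$ and $|X|=2$. In Bourbaki's numbering, take $X=\{\a_2,\a_3\}$. The
involution $u_{23}=r_4r_2r_3r_4$ lies in $U_X$ and moves $\a_5\in X^\perp$. For
an automorphism of order two of $\A_3$, $\A_1\D_4$, $\D_6$, the orbits have
representatives forming $\A_2$, $\A_1\A_3$, $\A_5$, respectively.

In the three remaining lines, $U_X\cong N_W(X)/C_W(X)$ contains an element $x$
of order three, and $X\cup X^\perp$ spans $\R\Phi$. If $x$ acted trivially on
$X^\perp$, it would lie in the Weyl group of $\Phi\cap\R X$, a system of type
$\A_1^3$, $\A_1^4$, or $\D_4$. But in these groups the stabilizer of $\pm X$ is
a $2$-group, since $W(\D_4)$ has order $3\cdot2^6$ and is transitive on its
three orthogonal sets of size four. So $x$ has order three on the diagram
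$\D_4$ or $\A_1^3$ of $X^\perp$, and we can take $K$ of type $\A_2$ or $\A_1$,
respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:span}(ii)]
Let $\eps=\eps_c$ and let $X$ be the set of terms of $c$. We compute modulo
$J_{k+1}$. For each simple root $\c$ of $X^\perp$ we have
$\zeta_c(e'_\c)=\delta\eps_{(c,\c)}\equiv0$. So, by (\ref{eq:corner}),
$\zeta_c$ induces a homomorphism of the Hecke algebra of $X^\perp$ onto
$(\eps\B\eps+J_{k+1})/J_{k+1}$, and each element of $\eps\TL\,\eps$ is
congruent to a scalar multiple of $\eps$.

Let $x\in U_X$. Lemma \ref{lm:order} with $d=c$ gives $a\in\TL$ such that
$\zeta_c(x_*h)=a\zeta_c(h)a^\op$ for all $h$. Choose $\lambda\in R$ with
$\eps a\eps\equiv\lambda\eps$. Multiplying by $\eps$ on both sides, and using
that $J_{k+1}$ is stable under $\op$, we find
$\zeta_c(x_*h)\equiv\lambda^2\zeta_c(h)$. The case $h=1$ gives
$\lambda^2\eps\equiv\eps$. Hence $\zeta_c(g'_{x\c})\equiv\zeta_c(g'_\c)$ for
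each simple root $\c$ of $X^\perp$.

Consequently the homomorphism remains surjective on the Hecke algebra of the
subdiagram $K$ of Lemma \ref{lm:fold}. So we can define
$\sigma_\cO(T_w)=\zeta_c(g'_w)$ for $w\in W(K)$.
\end{proof}

\section{Reduction to increasing sequences}\label{sec:red}
This section proves Theorem \ref{th:span}(iii). Fix a linear form on $\R\Phi$
that is positive on $\Phi^+$ and injective on $\Phi$, and order the roots by
its values. The same order is used in every subsystem $X^\perp$. All sums over
roots run over positive roots only.

\begin{Defs}
For $\b\in\Phi^+$, choose a node $i$ and an element $v=v_\b$ of $W$ that maps
$\a_i$ to $\b$ and is flat on $\a_i$; take $v=1$ if $\b$ is simple. Define
$$\zeta_\b:\B(\b^\perp)\to\B,\qquad
\zeta_\b(h)=g_v\,\zeta_i(v_*^{-1}h)\,g_v^{-1},$$
and put $\eps_\b=\zeta_\b(1)=g_v\he_ig_v^{-1}$. Make such choices in every
system $X^\perp$. For an arbitrary sequence $b=(\b_1,\ldots,\b_k)$, put
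$\zeta_b=\zeta_{\b_1}\circ\cdots\circ\zeta_{\b_k}$ and $\eps_b=\zeta_b(1)$.
\end{Defs}

As before, the image of $\zeta_b$ is $\eps_b\B\eps_b$. If $a$ is an initial
segment of $b$, then $\eps_a\eps_b=\eps_b$. If the terms of $b$ form a member
of $\cO$, then $\eps_b$ is equivalent to $\eps_\cO$. Indeed, let $b=(\b,b')$.
By induction, $\eps'_{b'}$ is equivalent in $\B(\b^\perp)$ to $\eps'_{c'}$ for
a simple sequence $c'\in W(\b^\perp)b'$. Now $\zeta_\b(\eps'_{c'})$ is
conjugate to $\eps_c$ for the simple sequence $c=v_\b^{-1}(\b,c')$.

For $\b\in\Phi^+$, consider the right ideals
$$I_\b=\sum_{w\a_j=\b}g_we_j\B,\qquad
I_{<\b}=\sum_{\c\in W\b,\ \c<\b}I_\c ,$$
where the first sum is over all pairs $(w,j)$ with $w\a_j=\b$.

\begin{Lm}\label{lm:one}
Let $\b\in\Phi^+$.
\begin{enumerate}[(i)]
\item If $v\a_i=\b$ with $v$ flat on $\a_i$, and $x\a_j=\a_i$, then
$g_{vx}e_j\equiv g_vg_xe_j$ modulo $I_{<\b}$.
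\item If $w\a_j=\b$, then $g_we_j\B+I_{<\b}=\eps_\b\B+I_{<\b}$. Moreover,
$I_{<\b}=\sum_{\c\in W\b,\ \c<\b}\eps_\c\B$.
\item $\B\eps_\b\B=\sum_{\c\in W\b}\eps_\c\B$.
\end{enumerate}
\end{Lm}

\begin{proof}
By Lemma \ref{lm:ribbon}(i), $I_{\a_k}=e_k\B$, and this is stable under left
multiplication by $g_k^{\pm1}$. For $\c\ne\a_k$, (\ref{eq:sign}) and
(\ref{eq:skein}) give
\begin{equation}\label{eq:gI}
g_k^{\pm1}I_\c\subseteq I_{r_k\c}+I_\c+I_{\a_k}.
\end{equation}

(i). We use induction on the height of $\b$. For simple $\b$, Lemma
\ref{lm:ribbon}(iii) gives equality. Otherwise choose $k$ with $(\b,\a_k)=1$,
and put $\b'=\b-\a_k$ and $v'=r_kv$. Then $v'\a_i=\b'$, and $v'$ is flat on
$\a_i$ because $\a_k\notin\b^\perp$. For suitable signs $\kappa,\kappa'$,
$$(g_{vx}-g_vg_x)e_j=g_k^{\kappa}(g_{v'x}-g_{v'}g_x)e_j
+(g_k^{\kappa}-g_k^{\kappa'})g_{v'}e_ig_x .$$
The roots $\b'$ and $\a_k$ lie in $W\b$ and are smaller than $\b$, so the last
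term lies in $I_{<\b}$ by (\ref{eq:skein}). The first term lies in
$g_k^\kappa I_{<\b'}$ by induction. If $\c<\b'$ and $\c\ne\a_k$, then $r_k\c$
is $\c$ or $\c\pm\a_k$, and so $r_k\c<\b$. Hence
$g_k^\kappa I_{<\b'}\subseteq I_{<\b}$ by (\ref{eq:gI}).

(ii). Write $w=vx$ with $v=v_\b$. As $g_vg_xe_j\B=g_ve_i\B=\eps_\b\B$, the
first equality follows from (i). The second follows from the first by induction
on $\b$.

(iii). By (ii), the right hand side is $\sum_{\c\in W\b}I_\c$, and it suffices
to show that this is a left ideal. If $k$ is a node of the component of $\b$,
the sum is stable under $g_k$ by (\ref{eq:gI}), and under $e_k$ because
$e_k\B=I_{\a_k}$. In the definition of $I_\c$ we may restrict $w$ to the Weyl
group of that component. The generators from other components then commute with
$g_we_j$, so they stabilize $I_\c$.
\end{proof}

The next lemma compares the two orderings of a pair of orthogonal roots. It is
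the key step of the proof.

\begin{Lm}\label{lm:two}
If $\b,\c$ are orthogonal positive roots with $\c<\b$, then
$$\eps_{(\b,\c)}\ \in\sum_{\eta\in W\b\cup W\c,\ \eta<\b}\eps_\eta\B\ +
\sum_{\eta\in W(\b^\perp)\c,\ \eta<\c}\eps_{(\b,\eta)}\B .$$
\end{Lm}

\begin{proof}
Let $L$ be the first sum. By Lemma \ref{lm:one}(ii), it contains $I_{<\b}$ and
$I_\c$. By Lemma \ref{lm:simple}, there are $w\in W$ and nodes $j,k$ with
$w\a_j=\b$ and $w\a_k=\c$. Then
$$g_w\he_je_k=g_we_k\he_j\in I_\c\subseteq L .$$
Let $v=v_\b$, with $v\a_i=\b$, and write $w=vyu$ with $u=u_{ij}$ and
$y\in W(\a_i^\perp)$. By Lemma \ref{lm:one}(i), Proposition
\ref{prop:zeta}(iii), and (\ref{eq:zeta}), we have, modulo $I_{<\b}$,
$$g_w\he_je_k\equiv g_v\,\zeta_i(g'_y)\,t_{ij}e_k
=g_v\,\zeta_i(g'_ye'_{u\a_k})\,t_{ij}.$$
Multiplying on the right by $t_{ji}g_v^{-1}$, we find
$\zeta_\b(g'_ze'_\nu)\in L$, where $z=vyv^{-1}\in W(\b^\perp)$ and
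$\nu=vu\a_k$. Here $\nu$ is a simple root of $\b^\perp$ and $z\nu=\c$. So Lemma
\ref{lm:one}(ii), applied to the root $\c$ of $\b^\perp$, gives
$$\eps'_\c\ \in\ g'_ze'_\nu\,\B(\b^\perp)+
\sum_{\eta\in W(\b^\perp)\c,\ \eta<\c}\eps'_\eta\,\B(\b^\perp).$$
Applying $\zeta_\b$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:span}(iii)]
Put $J=\B\eps_\cO\B$, and let $\cS$ be the set of all orderings of members of
$\cO$, ordered lexicographically. Then $J=\B\eps_b\B$ for each $b\in\cS$. By a
\emph{segment} we mean an initial segment of a member of $\cS$. If $(a,\b)$ is
a segment, then so is $(a,\eta)$ for each positive root $\eta\in W(a^\perp)\b$.
We claim that, for each segment $a$,
\begin{equation}\label{eq:seg}
\eps_aJ=\sum_{b\in\cS\ \text{beginning with}\ a}\eps_b\B .
\end{equation}
The inclusion $\supseteq$ is clear, and so is equality for $a\in\cS$. Otherwise
choose $b=(a,\b,\ldots)\in\cS$. The image of $\zeta_a$ is $\eps_a\B\eps_a$, and
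$\eps_b=\zeta_a(\eps'_\b)\eps_b$. So Lemma \ref{lm:one}(iii), applied in
$a^\perp$, gives
$$\eps_aJ=\eps_a\B\eps_b\B=\zeta_a\bigl(\B(a^\perp)\eps'_\b\bigr)\eps_b\B
\subseteq\sum_{\eta\in W(a^\perp)\b}\eps_{(a,\eta)}J .$$
The claim follows by downward induction on the length of $a$. For the empty
segment it reads $J=\sum_{b\in\cS}\eps_b\B$.

Suppose that $b\in\cS$ is not increasing, say $b=(a,\b,\c,\ldots)$ with
$\c<\b$. Apply Lemma \ref{lm:two} in $a^\perp$, then apply $\zeta_a$, and
multiply on the right by $\eps_b$. This puts $\eps_b$ in a sum of right ideals
$\eps_{(a,\eta)}J$ with $\eta<\b$ and $\eps_{(a,\b,\eta)}J$ with $\eta<\c$. All
subscripts that occur are segments, because $(a,\b)$, $(a,\c)$, and $(a,\b,\c)$
are. By (\ref{eq:seg}), $\eps_b$ lies in the sum of the $\eps_{b'}\B$ with
$b'\in\cS$ and $b'<b$.

Therefore $J$ is the sum of the $\eps_b\B$ over the increasing $b\in\cS$. There
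is exactly one such $b$ for each $X\in\cO$. As $\eps_b$ is equivalent to
$\eps_\cO$, there is $a_X\in\B\eps_\cO$ with $\eps_b\in a_X\B$. These elements
are as required.
\end{proof}

\section{The monodromy homomorphism}\label{sec:mon}
Here we prove Theorem \ref{th:mon}, with the connection of \cite{Chen}. The
$r_i$ define a homomorphism $W\to A^\times$. For a root $\b=\pm w\a_i$, put
$e_\b=we_iw^{-1}\in A$; this is well defined by Lemma \ref{lm:ribbon}(i) and
the equality $r_ie_ir_i=e_i$. Put $\rho_\b=r_\b-e_\b$ and
$\rho_i=\rho_{\a_i}$. Then $w\rho_\b w^{-1}=\rho_{w\b}$.

\begin{Lm}\label{lm:KZ}
There are $F_i\in1+\hbar A[[\hbar]]$ such that the elements
$G_i=F_i\,r_i\exp(\hbar\rho_i)\,F_i^{-1}$ satisfy the braid relations
{\rm(HCrr)} and {\rm(HNrrr)}.
\end{Lm}

\begin{proof}
View the roots as linear forms on $\C\Phi$, and put
$\kappa=\hbar/(\pi\sqrt{-1})$. On the complement $V$ of their kernels, consider
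the $W$-equivariant system
$$df=\kappa\sum_{\b\in\Phi^+}\rho_\b\,\frac{d\b}{\b}\,f$$
for functions $f$ with values in $A[[\hbar]]$. By Kohno's criterion (see
\cite[Theorem 3.1]{Chen}), it is integrable if, for each plane spanned by
roots, the sum of the $\rho_\b$ over the positive roots in that plane commutes
with each of its terms. By Lemma \ref{lm:simple}, we may take the plane to be
spanned by simple roots $\a_i,\a_j$. The case $i\not\sim j$ is clear. Let
$i\sim j$ and $\c=\a_i+\a_j$. Then $e_ir_\c=e_ir_jr_i=e_ie_j$ and
$e_ie_\c=e_ie_jr_i=e_ir_j$. So $e_i(\rho_j+\rho_\c)=0$, and likewise
$(\rho_j+\rho_\c)e_i=0$. Thus $\rho_i+\rho_j+\rho_\c$ commutes with $e_i$. It
also commutes with $r_i$ and $r_j$, and hence with its three terms.

Parallel transport therefore gives a representation in $A[[\hbar]]^\times$ of
$\pi_1(V/W)$, which is the Artin group of type $M$ \cite{Bri}; compare
\cite[Section 4]{BMR}. The $i$-th generator is the path that runs inside the
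fundamental chamber to near an interior point $p$ of the $i$-th wall, makes a
half turn around $p$ in the line $\{p+z\a_i\mid z\in\C\}$, and then retraces
the mirror image of its first part. Its image $G_i$ is $r_i$ times the
transport along this path.

On that line the system reads $df/dz=\kappa(\rho_i/z+a(z))f$, with $a$
holomorphic near $0$. Solving order by order in $\hbar$, we find a unique
solution $F(z)z^{\kappa\rho_i}$ with $F$ holomorphic near $0$ and $F(0)=1$.
Uniqueness and equivariance give $F(-z)=r_iF(z)r_i$. Hence
$G_i=F_ir_i\exp(\hbar\rho_i)F_i^{-1}$, where $F_i$ is the value at the base
point of the continuation of this solution to the fundamental chamber. Modulo
$\hbar$ the solution is constant, so $F_i\equiv1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mon}]
In $\C[[\hbar]]$ put
$$q=\exp\hbar,\qquad l=\exp((\tau-1)\hbar),\qquad m=q^{-1}-q,\qquad
\delta=1-\frac{l-l^{-1}}m .$$
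The constant terms of $l,m,\delta$ are $1,0,\tau$. As $\tau$ is irrational, $q$
and $l$ are algebraically independent, and hence so are $m$ and $l$. So we have
an embedding $R\to\C[[\hbar]]$.

The idempotents $e_i/\tau$, $(1+r_i)/2-e_i/\tau$, $(1-r_i)/2$ of $A$ are
orthogonal and have sum $1$. On them, $r_i\exp(\hbar\rho_i)$ acts as $l^{-1}$,
$q$, $-q^{-1}$, respectively. So $G_i$ and
$E_i=\delta\tau^{-1}F_ie_iF_i^{-1}$ satisfy (RSrr), (RSre), (RSer), (HSee), and
(\ref{eq:skein}). In particular, $E_i$ is a polynomial in $G_i$ over
$\C((\hbar))$. Over $\Q(l,\delta)$, all relations of Table \ref{tab:rel} follow
from (RSrr), (RSre), (RNere), and the braid relations \cite[Section 2]{CGW}. As
$A[[\hbar]]$ is torsion free, only (RNere) remains to be checked.

Let $i\sim j$. Write $G=G_i$, $H=G_j$, $P=\delta^{-1}E_i$, $Q=\delta^{-1}E_j$,
and
$$x=PHP,\qquad y=PH^{-1}P .$$
We work in $PA[[\hbar]]P$ and write $1$ for its identity element $P$. We must
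show that $x=l\delta^{-1}$. By the braid relation,
$Q=(GH)P(GH)^{-1}=(HG)^{-1}P(HG)$. As $GP=PG=l^{-1}P$, this gives $PQP=xy=yx$.
So (\ref{eq:skein}) for $H$ yields
\begin{equation}\label{eq:one}
x-y=m(\delta xy-1).
\end{equation}
The braid relation also shows that $HG^2H$ commutes with $G$, and hence with
$P$. Therefore $(PHG^2HP)y=PHG^2P=l^{-2}x$. On the other hand, (RSrr) for $G$
and for $H$, together with $PHGHP=PGHGP=l^{-2}x$, gives
$$PHG^2HP=(1-mx+ml^{-1}\delta xy)-ml^{-2}x+ml^{-1}\delta x^2 .$$
By (\ref{eq:one}), $y-l^{-2}x=m\bigl(1-\delta xy+l^{-1}(1-\delta)x\bigr)$.
Combining these three equations and dividing by $m$, we obtain
\begin{equation}\label{eq:two}
1-\delta xy+l^{-1}(1-\delta)x+xy\bigl(l^{-1}\delta(x+y)-1-l^{-2}\bigr)=0 .
\end{equation}

The scalars $x_0=l\delta^{-1}$ and $y_0=l^{-1}\delta^{-1}$ also satisfy
(\ref{eq:one}) and (\ref{eq:two}). As $e_ir_je_i=e_i$ in $A$, each of
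$x,y,x_0,y_0$ is congruent to $\tau^{-1}$ modulo $\hbar$. Suppose that $x-x_0$
and $y-y_0$ are divisible by $\hbar^n$, where $n\ge1$. By (\ref{eq:one}), they
are congruent to each other modulo $\hbar^{n+1}$. With both variables set equal
to $t$, the left hand side of (\ref{eq:two}) reduces modulo $\hbar$ to
$$\psi(t)=(1-\tau t)(1-t)(1+2t).$$
So (\ref{eq:two}) gives $\psi'(\tau^{-1})(x-x_0)\equiv0$ modulo $\hbar^{n+1}$.
Since $\tau^{-1}$ is a simple root of $\psi$, both differences are divisible by
$\hbar^{n+1}$. By induction $x=x_0$, which proves (RNere).

Thus $g_i\mapsto G_i$, $e_i\mapsto E_i$ defines a homomorphism
$\B\otimes_R\C[[\hbar]]\to A[[\hbar]]$. It is surjective modulo $\hbar$,
because $G_i\equiv r_i$ and $E_i\equiv e_i$. By Nakayama's lemma it is
surjective.
\end{proof}

\section{Conclusion}\label{sec:concl}
It remains to put Theorems \ref{th:span} and \ref{th:mon} together. We deal
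with freeness and semisimplicity first, and then with cellularity.

\begin{proof}[Proof of Theorem \ref{th:main}(i) and (ii)]
Let $\eps=\eps_\cO$. Theorem \ref{th:span}(iii) gives
$\B\eps=\sum_Xa_X\,\eps\B\eps$. Applying $\op$ and multiplying, we find
$$\B\eps\B=\sum_{X,X'\in\cO}a_X\,\eps\B\eps\,a_{X'}^\op .$$
Now use parts (i) and (ii) of that theorem and downward induction on $k$. It
follows that $J_k$ is spanned over $R$ by the elements
\begin{equation}\label{eq:basis}
a_X\,\sigma_\cO(T_w)\,a_{X'}^\op\qquad(X,X'\in\cO,\ w\in W(M_\cO)),
\end{equation}
where $\cO$ runs over the admissible orbits of sets of size at least $k$. In
particular, $\B=J_0$ is spanned by a family of $N$ elements, with $N$ as in
Theorem \ref{th:CFW}.

By Theorem \ref{th:mon}, the images of these elements span $A[[\hbar]]$, which
is free of rank $N$ over $\C[[\hbar]]$. So the images form a basis. As $R$
embeds in $\C[[\hbar]]$, the elements (\ref{eq:basis}) are linearly independent
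over $R$. This proves (i).

It also shows that $\B\otimes_R\C((\hbar))\cong A\otimes_\C\C((\hbar))$. In
characteristic zero, semisimplicity of a finite-dimensional algebra is
unaffected, in both directions, by extension of the ground field. So (ii)
follows from the semisimplicity of $\Br(M)\otimes\Q(\delta)$.
\end{proof}

An $S$-algebra with an anti-involution $*$ is \emph{cellular} \cite{GL} if
there are a finite poset $\Lambda$, finite sets $D(\lambda)$ for
$\lambda\in\Lambda$, and elements $C^\lambda_{s,t}$ for $s,t\in D(\lambda)$
with the following properties.
\begin{itemize}
\item[(C1)] The $C^\lambda_{s,t}$ form an $S$-basis.
\item[(C2)] $(C^\lambda_{s,t})^*=C^\lambda_{t,s}$.
\item[(C3)] For each element $z$ of the algebra,
$zC^\lambda_{s,t}\equiv\sum_{s'}r_z(s',s)C^\lambda_{s',t}$ modulo the span of
the basis elements with superscript smaller than $\lambda$, where the
$r_z(s',s)\in S$ do not depend on $t$.
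\end{itemize}
Geck's theorem \cite[Theorem 1.1 and Section 3]{Geck} says the following. Let
$S$ be an integral domain in which the bad primes of a finite Weyl group are
invertible, and let $q\in S^\times$. Then the Hecke algebra of this group over
$S$, with quadratic relations $T_i^2=1+(q-q^{-1})T_i$, is cellular with respect
to $T_w\mapsto T_{w^{-1}}$.

\begin{proof}[Proof of Theorem \ref{th:main}(iii)]
We extend scalars to $S$ throughout. A root $q$ of $x^2+mx-1$ is a unit with
$q-q^{-1}=-m$. By Table \ref{tab:orb}, a bad prime for $M_\cO$ is bad for $M$.
So, for each admissible $\cO$, the algebra $\He(M_\cO)$ has a cellular basis
$C^\lambda_{s,t}$, with $\lambda\in\Lambda_\cO$ and $s,t\in D_\cO(\lambda)$.

Let $\Lambda$ be the disjoint union of the posets $\Lambda_\cO$, in which
moreover $\Lambda_{\cO'}$ is placed below $\Lambda_\cO$ whenever the sets in
$\cO'$ are larger than those in $\cO$. For $\lambda\in\Lambda_\cO$, put
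$D(\lambda)=\cO\times D_\cO(\lambda)$ and
$$C^\lambda_{(X,s),(X',t)}=a_X\,\sigma_\cO(C^\lambda_{s,t})\,a_{X'}^\op .$$
Take $*=\op$. Then (C1) holds because (\ref{eq:basis}) is a basis, and (C2)
holds because $\sigma_\cO$ commutes with $\op$.

For (C3), let $z\in\B$ and let $X\in\cO$ have size $k$. As
$za_X\in\B\eps_\cO$, Theorem \ref{th:span} gives $h_Y\in\He(M_\cO)$, depending
only on $z$, $X$, and $Y$, such that
$za_X\equiv\sum_{Y\in\cO}a_Y\sigma_\cO(h_Y)$ modulo $J_{k+1}$. Hence
$$z\,C^\lambda_{(X,s),(X',t)}\equiv
\sum_{Y\in\cO}a_Y\,\sigma_\cO(h_YC^\lambda_{s,t})\,a_{X'}^\op\pmod{J_{k+1}}.$$
The ideal $J_{k+1}$ is spanned by basis elements whose superscripts are smaller
than $\lambda$. So (C3) for $\He(M_\cO)$ implies (C3) for $\B$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:root}]
Let $F$ be the field of fractions of $S$. The algebra $\B\otimes_RF$ is
cellular, and it is semisimple by Theorem \ref{th:main}(ii). By
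\cite[Section 3]{GL}, each of its irreducible modules is therefore absolutely
irreducible and is a cell module, so it is afforded by the matrices
$(r_z(s',s))$ of (C3). Sending each $g_i$ to $x$ and each $e_i$ to $0$ maps
$\B\otimes_RF$ onto the commutative algebra $F[x]/(x^2+mx-1)$. An irreducible
module for this quotient is thus a cell module of dimension one. On it, $g_i$
acts by an element of $S$, which is a root of $x^2+mx-1$. The last assertion
holds because $m^2+4$ is not a square in $\Q(l,m)$.
\end{proof}

\begin{Remark}
In \cite{CGWD,CW}, linear independence is deduced from the specialization
$\B\to\Br(M)$, by dividing a supposed relation by a power of $l-1$. That step
presupposes that $\B$ has no $(l-1)$-torsion. We have avoided it by means of
Theorem \ref{th:mon}, which gives slightly more: by the proof of Theorem
\ref{th:main}(i), the homomorphism $\B\otimes_R\C[[\hbar]]\to A[[\hbar]]$ is an
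isomorphism.
\end{Remark}

\begin{thebibliography}{99}
\bibitem{All} D.~Allcock, \emph{Reflection centralizers in Coxeter groups},
Transform. Groups 18 (2013), 599--613.
\bibitem{BirWen} J.~S.~Birman and H.~Wenzl, \emph{Braids, link polynomials and
a new algebra}, Trans. Amer. Math. Soc. 313 (1989), 249--273.
\bibitem{Bri} E.~Brieskorn, \emph{Die Fundamentalgruppe des Raumes der
regul\"aren Orbits einer endlichen komplexen Spiegelungsgruppe}, Invent. Math.
12 (1971), 57--61.
\bibitem{Brink} B.~Brink, \emph{On centralizers of reflections in Coxeter
groups}, Bull. London Math. Soc. 28 (1996), 465--470.
\bibitem{BH} B.~Brink and R.~B.~Howlett, \emph{Normalizers of parabolic
subgroups in Coxeter groups}, Invent. Math. 136 (1999), 323--351.
\bibitem{BMR} M.~Brou\'e, G.~Malle, and R.~Rouquier, \emph{Complex reflection
groups, braid groups, Hecke algebras}, J. Reine Angew. Math. 500 (1998),
127--190.
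\bibitem{Chen} Z.~Chen, \emph{Flat connections and Brauer type algebras},
J. Algebra 365 (2012), 114--146; numbering as in arXiv:1102.4389.
\bibitem{CFW} A.~M.~Cohen, B.~Frenk, and D.~B.~Wales, \emph{Brauer algebras of
simply laced type}, Israel J. Math. 173 (2009), 335--365; arXiv:0704.2732.
\bibitem{CGW} A.~M.~Cohen, D.~A.~H.~Gijsbers, and D.~B.~Wales, \emph{BMW
algebras of simply laced type}, J. Algebra 286 (2005), 107--153.
\bibitem{CGWD} A.~M.~Cohen, D.~A.~H.~Gijsbers, and D.~B.~Wales, \emph{The
Birman--Murakami--Wenzl algebras of type $\D_n$}, arXiv:0704.2743.
\bibitem{CW} A.~M.~Cohen and D.~B.~Wales, \emph{The Birman--Murakami--Wenzl
algebras of type $\E_n$}, Transform. Groups 16 (2011); arXiv:1101.3544.
\bibitem{DG} F.~Digne and T.~Gobet, \emph{Dual braid monoids, Mikado braids and
positivity in Hecke algebras}, arXiv:1508.06817.
\bibitem{Fan} C.~K.~Fan, \emph{Structure of a Hecke algebra quotient}, J. Amer.
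Math. Soc. 10 (1997), 139--167.
\bibitem{Geck} M.~Geck, \emph{Hecke algebras of finite type are cellular},
Invent. Math. 169 (2007), 501--517.
\bibitem{GL} J.~J.~Graham and G.~I.~Lehrer, \emph{Cellular algebras}, Invent.
Math. 123 (1996), 1--34.
\bibitem{MorWas} H.~R.~Morton, \emph{A basis for the Birman--Wenzl algebra}
(based on joint work with A.~J.~Wassermann), arXiv:1012.3116.
\bibitem{Mur} J.~Murakami, \emph{The Kauffman polynomial of links and
representation theory}, Osaka J. Math. 24 (1987), 745--758.
\bibitem{Xi} C.~C.~Xi, \emph{On the quasi-heredity of Birman--Wenzl algebras},
Adv. Math. 154 (2000), 280--298.
\end{thebibliography}

\end{document}
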